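\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand{\Proof}{\noindent{\it Proof\/}:\ }
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\st}{{\sf st}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\diag}{{\sf diag}}
\newcommand{\Eq}{{\sf Eq}}
\newcommand{\nil}{{\sf nil}}
\newcommand{\cons}{{\sf cons}}
\newcommand{\Nil}{{\sf Nil}}
\newcommand{\Cons}{{\sf Cons}}
\newcommand{\Suf}{{\sf Suf}}
\newcommand{\Let}{{\sf Let}}
\newcommand{\Out}{{\sf Out}}
\newcommand{\Val}{{\sf Val}}
\newcommand{\Succ}{{\sf Succ}}
\newcommand{\Start}{{\sf Start}}

\begin{document}
\title{On the expressive power of local theories\\ and local theory extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
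\institute{}
\maketitle

\begin{abstract}
We determine which theories can be decided by local instantiation of finitely
many axioms, if auxiliary symbols are allowed. We first show that a theory has a
finite local axiomatization exactly when its finite partial models are definable
in SNP, and that stable locality and locality with respect to a term closure
operator lead to the same class of theories. We then show that one additional
term, a list of the terms of the goal, raises the power of local reasoning to
exactly NP. Similar characterizations hold for Horn theories with a polynomial
time uniform word problem, and for extensions of a base theory which admit
hierarchical reasoning. Finally, we give a polynomial time Horn theory for which
every instantiation method that treats constants symmetrically needs
superpolynomially many terms. This holds for every finite axiomatization, even
over linear arithmetic.
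\end{abstract}

\section{Introduction}

A common way to test a ground formula $G$ for satisfiability modulo a set $\K$ of
universal axioms is to replace $\K$ by some of its instances and to call a ground
solver. If the instances built from the terms of $G$ always suffice, $\K$ is
called local. Many criteria are known which show that a given set of axioms is
local, or that some construction preserves locality. They leave two questions
about the reach of the method:
\begin{itemize}
\item[(1)] Which theories have a finite local axiomatization, if we are free to
choose the axioms and to use auxiliary symbols?
\item[(2)] Can every efficient decision procedure, hierarchical or not, be
replaced by the instantiation of finitely many axioms?
\end{itemize}
We answer the first question for theories without a base theory, and the second
both with and without one.

\paragraph{Local theories.}
Locality goes back to McAllester and Givan \cite{McA93,GM02}. Burris
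\cite{Bur95} gave semantic conditions under which a quasivariety has a polynomial
time uniform word problem, and Ganzinger \cite{Gan01} showed that they are
subsumed by a variant of locality called stable locality. These conditions are
sufficient for tractability. The closest earlier result in the converse direction
is due to Givan and McAllester \cite{GM02}: every polynomial time predicate on the
ground terms of a fixed signature is defined by a local set of Horn rules. There
the whole input is given as a term, and there is no equality. In a satisfiability
problem the input is an unordered set of constraints on unknown elements. We will
see that this changes the answer.

\paragraph{Local theory extensions and their combinations.}
Sofronie-Stokkermans \cite{Sof05} extended locality to extensions of a base
theory, and showed that it permits hierarchical reasoning: a goal is reduced to a
goal of the base theory. In \cite{Sof08}, which is our starting point, she proved
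that under suitable hypotheses a union of local extensions is local. Later work
enlarged the set of instances by a closure operator $\Psi$ \cite{IJS08,IS10},
searched for finite local axiomatizations by saturation \cite{HS13}, and
implemented decision procedures by axioms with triggers \cite{BRKBW15,DCKP16}.

\paragraph{Axiomatizations with auxiliary symbols.}
Kleene \cite{Kle52} and Craig and Vaught \cite{CV58} showed that, under mild
hypotheses, recursively axiomatized theories become finitely axiomatizable when
predicates are added. Our results are versions of this theorem which also control
the instances needed in proofs. In this they resemble Fagin's theorem \cite{Fag74}
and the characterization of groups with word problem in NP by Birget,
Ol'shanskii, Rips and Sapir \cite{BORS02}.

\medskip\noindent
Call a finite set of clauses, possibly in a larger signature, a
\emph{presentation} of $\T$ if the same goals in the signature of $\T$ are
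satisfiable modulo both. We prove the following.
\begin{itemize}
\item $\T$ has a local presentation if and only if its finite partial models are
definable in SNP, the universal fragment of existential second-order logic
(Theorem~\ref{thm:snp}). No instantiation method of bounded depth reaches more
theories than plain locality does.
\item Ground satisfiability for $\T$ is in NP if and only if $\T$ has a
presentation which behaves locally once a list of the terms of the goal is added
to the goal (Theorem~\ref{thm:np}).
\item A Horn theory has a polynomial time uniform word problem if and only if it
has a Horn presentation whose relevant instances are computable in polynomial time
(Theorem~\ref{thm:horn}). A corresponding equivalence holds for hierarchical
reasoning over an arbitrary base theory (Theorem~\ref{thm:hier}).
\item The list cannot be replaced by a symmetric set of terms of polynomial size,
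even for polynomial time Horn theories and even with linear rational or integer
arithmetic as a base theory (Theorem~\ref{thm:lower}).
\end{itemize}
In the positive results, completeness holds also for goals which mention the
auxiliary symbols. The presentations are thus local theories in the full sense,
and most of the work in their construction serves this purpose.

\medskip\noindent
{\em Structure of the paper:}\/ Sections~\ref{sec:prelim} and~\ref{sec:loc} fix
the terminology. Section~\ref{sec:snp} characterizes the theories with a local
presentation, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:enum}
treats NP and P, and Section~\ref{sec:hier} hierarchical reasoning. The lower
bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open
questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Goals and term sets}

All signatures are finite. The theories which we axiomatize are one-sorted, but
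their axiomatizations may use further sorts. Constants are function symbols of
arity $0$ and are terms of height $0$. We write $[n]$ for $\{1,\dots,n\}$.

A \emph{goal} is a finite set of ground clauses, which may contain additional
\emph{free constants}. It is \emph{flat} if its terms have height at most $1$. The
\emph{ground satisfiability problem} for $\T$ asks whether $\T\cup G$ is
satisfiable for a given goal $G$. The \emph{uniform word problem} for a set $\T$
of Horn clauses asks whether $\T$ entails a given Horn clause, whose conclusion
may be $\bot$.

A \emph{term set} is a finite set of ground terms closed under subterms. The term
set $\st(G)$ consists of the subterms of $G$, the constants of the signature, and
the ground subterms of the axioms under consideration. If a sort has no term in
$\st(G)$, we add a fixed free constant of that sort.

For a term set $\Theta$, let $\Eq(\Theta)$ be the set of those instances of the
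reflexivity, symmetry, transitivity and congruence axioms whose terms lie in
$\Theta$. The following fact is standard; the model is built on the equivalence
classes of $\Theta$.

\begin{lem}
\label{lem:eq}
A set of ground clauses with terms in $\Theta$ is satisfiable if and only if some
truth assignment to the atoms over $\Theta$ satisfies both these clauses and
$\Eq(\Theta)$.
\end{lem}

\subsection{Finite partial models}

Let $\Pi$ be a one-sorted signature. The relational signature $\Pi^r$ is obtained
by replacing each $n$-ary function symbol $f$ by an $(n{+}1)$-ary predicate $R_f$.
A $\Pi$-structure $M$ gives a $\Pi^r$-structure $M^r$ in which $R_f$ is the graph
of $f$. A \emph{flat atom} is an atom $x\approx y$, $P(\bar x)$ or
$R_f(\bar x,y)$. In a $\Pi$-structure or a $\Pi$-goal, $R_f(\bar x,y)$ is read as
$f(\bar x)\approx y$.

\begin{defi}[Finite partial models]
For a $\Pi$-theory $\T$, $\Fin(\T)$ is the class of finite non-empty structures
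isomorphic to an induced substructure of $M^r$ for some model $M$ of $\T$.
\end{defi}
For a finite $\Pi^r$-structure $A$, let $\diag(A)$ be the goal consisting of all
flat atoms and negated flat atoms true in $A$, with the elements of $A$ as free
constants. Then $A\in\Fin(\T)$ if and only if $\T\cup\diag(A)$ is satisfiable.

\begin{defi}[SNP \cite{KV87,FV98}]
A class of finite relational structures is \emph{in SNP} if it is defined by a
sentence $\exists X_1\dots\exists X_s\,\forall x_1\dots\forall x_k\,\theta$, where
the $X_i$ are relation variables and $\theta$ is quantifier-free. Equality and
relation variables of arity $0$ are allowed.
\end{defi}

\section{Locality}
\label{sec:loc}

Let $\T_0$ be a base theory with signature $\Pi_0$, and $\K$ a finite set of
clauses in a signature containing $\Pi_0$. The function symbols outside $\Pi_0$
are the \emph{extension functions}. For a term set $\Theta$, let $\K[\Theta]$
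consist of those instances of $\K$ in which the variables are replaced by terms
from $\Theta$, and every term starting with an extension function belongs to
$\Theta$. We write $\K[G]$ for $\K[\st(G)]$.

\begin{defi}[Locality]
Let $\Psi$ map goals to term sets. The extension $\T_0\subseteq\T_0\cup\K$ is
\emph{$\Psi$-local} if, for every goal $G$ in the signature of $\K$,
\[
\T_0\cup\K[\Psi(G)]\cup G \text{ is satisfiable}
\quad\Longrightarrow\quad
\T_0\cup\K\cup G \text{ is satisfiable.}
\]
It is \emph{local} if this holds for $\Psi=\st$. If $\Pi_0$ and $\T_0$ are empty,
we call $\K$ a \emph{($\Psi$-)local theory}.
\end{defi}
If all variables of $\K$ occur below extension functions, locality is condition
${\sf (Loc^f)}$ of \cite{Sof08}. Other variables are instantiated too, as in
\cite{GM02,Gan01}. We allow $\K$ to contain new predicate symbols; they can be
regarded as free symbols of the base theory.

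\begin{defi}[Presentation]
Let $\T$ be a $\Pi$-theory. A finite set $\K$ of clauses, in a signature
containing $\Pi$ and $\Pi_0$, is a \emph{presentation of $\T$ over $\T_0$} if for
every $\Pi$-goal $G$ the set $\T\cup G$ is satisfiable exactly when
$\T_0\cup\K\cup G$ is. If no base theory is mentioned, $\Pi_0$ and $\T_0$ are
empty.
\end{defi}

\section{Locality and definability}
\label{sec:snp}

Let $\Theta_d(G)$ be the set of all terms of height at most $d$, in the signature
of $\K$, whose constants lie in $\st(G)$.

\begin{thm}
\label{thm:snp}
For every $\Pi$-theory $\T$ the following are equivalent:
\begin{itemize}
\item[(1)] $\T$ has a presentation which is a local theory.
\item[(2)] There are a presentation $\K$ of $\T$ and a number $d$ such that, for
every flat $\Pi$-goal $G$, if $\K[\Theta_d(G)]\cup G$ is satisfiable then so is
$\K\cup G$.
\item[(3)] $\Fin(\T)$ is in SNP.
\end{itemize}
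In this case the presentation in (1) can be chosen so that all its auxiliary
symbols are predicates and every model of $\T$ expands to a model of it.
\end{thm}
Condition (2) asks for much less than (1): it allows deeper terms, and it says
nothing about goals with auxiliary symbols. It follows from (1), because
$\st(G)\subseteq\Theta_d(G)$ for all flat $G$ once $d\geq1$ bounds the heights of
the ground terms of $\K$. We prove the other two implications in turn.

\subsection{Locality implies definability}

\begin{lem}
Condition (2) of Theorem~\ref{thm:snp} implies condition (3).
\end{lem}
\Proof We may assume $d\geq1$. For a finite $\Pi^r$-structure $A$ put
$\Theta=\Theta_d(\diag(A))$, and count the fixed free constants of the auxiliary
sorts as part of the signature. By (2) and Lemma~\ref{lem:eq}, $A\in\Fin(\T)$ if
and only if some truth assignment to the atoms over $\Theta$ satisfies
$\K[\Theta]\cup\Eq(\Theta)\cup\diag(A)$.

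Call an atom $\alpha(x_1,\dots,x_m)$ a \emph{pattern} if its terms have height at
most $d$ and its variables are $x_1,\dots,x_m$, all of the sort of $\Pi$, each
occurring once and in this order. There are finitely many patterns. Each atom over
$\Theta$ equals $\alpha(\bar a)$ for a unique pattern $\alpha$ and a unique tuple
$\bar a$ from $A$. So a truth assignment is the same as a family of relations
$X_\alpha$ on $A$.

There is a number $k$, independent of $A$, such that no clause of
$\K[\Theta]\cup\Eq(\Theta)$ mentions more than $k$ elements of $A$. Let $\Theta^*$
be the set of terms of height at most $d$ over $k$ symbols $y_1,\dots,y_k$. Since
replacing constants by constants preserves heights, $\K[\Theta]\cup\Eq(\Theta)$ is
the set of images of $\K[\Theta^*]\cup\Eq(\Theta^*)$ under all maps
$\{y_1,\dots,y_k\}\to A$. Hence it is expressed by one universal sentence in the
relations $X_\alpha$. The literals of $\diag(A)$ are expressed by the universal
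closures of
\[
X_{x_1\approx x_2}(x,y)\leftrightarrow x\approx y,\qquad
X_{P(\bar x)}(\bar x)\leftrightarrow P(\bar x),\qquad
X_{f(\bar x)\approx y}(\bar x,y)\leftrightarrow R_f(\bar x,y).
\]
Quantifying the $X_\alpha$ existentially gives an SNP definition of $\Fin(\T)$.
\QED

\subsection{Definability implies locality}

Let $\Fin(\T)$ be defined by $\exists\bar X\,\forall x_1\dots\forall x_k\,\theta$.
It is not enough to take $\theta$ as an axiom. A goal may prescribe values for
$\bar X$ which are correct on its own terms but cannot be extended to a total
model. We therefore require a separate choice of $\bar X$ for each initial segment
of a linear order. The values prescribed by a goal then never need to be extended.

We add the predicates $R_f$, a binary predicate $\preceq$, and for each $X_i$ a
predicate $X_i'$ with one more argument. Let $\theta^v$ be $\theta$ with every
$X_i(\bar y)$ replaced by $X_i'(v,\bar y)$. The set $\K_\theta$ consists of:
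\begin{itemize}
\item[(a)] $R_f(\bar x,f(\bar x))$ for every function symbol $f$ of $\Pi$;
\item[(b)] the clauses stating that $\preceq$ is a linear order;
\item[(c)] a clause form of
$x_1\preceq v\wedge\dots\wedge x_k\preceq v\rightarrow\theta^v$.
\end{itemize}

\begin{lem}
\label{lem:segment}
Every model of $\T$ expands to a model of $\K_\theta$. Let $G$ be a goal in the
signature of $\K_\theta$, possibly with additional free function symbols. If
$\K_\theta[G]\cup G$ is satisfiable, then so is $\T\cup\K_\theta\cup G$.
\end{lem}
\Proof Let $N$ be a model of $\K_\theta[G]\cup G$, and $A$ the finite set of values
of the terms in $\st(G)$. We regard $A$ as a $\Pi^r$-structure, with the predicates
(including the $R_f$) as in $N$. The clauses in (b) and (c) contain no function
symbols, so they hold on $A$. Taking for $v$ the greatest element of $A$ in (c)
shows that $A\in\Fin(\T)$. So we may assume that $A$ is an induced substructure of
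$M^r$ for a model $M$ of $\T$.

All finite substructures of $M^r$ are in $\Fin(\T)$. By propositional compactness
there are relations $X_i^M$ on $M$ which satisfy $\forall\bar x\,\theta$. We expand
$M$ as follows. The predicate $R_f$ is the graph of $f$. The order $\preceq$
extends the order of $A$, with $A$ as an initial segment. For $v\notin A$, the
relation $X_i'(v,\cdot)$ is $X_i^M$. For $v\in A$, it is the restriction to $A$ of
the corresponding relation of $N$.

Clearly (a) and (b) hold, and (c) holds for $v\notin A$. If $v\in A$, the premise
of (c) forces all $x_i$ into $A$, where the predicates agree with those of $N$. So
(c) holds in this case too. With $A=\emptyset$, this construction proves the first
claim.

Interpret the free symbols as in $N$ on the argument tuples occurring in $\st(G)$,
and arbitrarily elsewhere. Every term of $\st(G)$ has the same value in $M$ as in
$N$. This follows by induction: if $f$ is in $\Pi$ and $f(\bar t)\in\st(G)$, then
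$R_f(\bar t,f(\bar t))$ belongs to $\K_\theta[G]$, so it holds in $A$ and hence in
$M^r$. As all predicates agree on $A$, the goal $G$ holds in $M$. \QED

\medskip\noindent
Lemma~\ref{lem:segment} shows that $\K_\theta$ is a presentation of $\T$ and a
local theory. This completes the proof of Theorem~\ref{thm:snp}.

\section{Examples of theories with local presentations}
\label{sec:ex}

Theorem~\ref{thm:snp} reduces several generalizations of locality to the plain
notion.

\begin{cor}
\label{cor:collapse}
Each of the following theories has a local presentation:
\begin{itemize}
\item[(1)] every finite stably local theory, i.e.\ one for which it suffices to
substitute terms of $\st(G)$ for the variables \cite{Gan01};
\item[(2)] every finite theory which is $\Psi$-local for
$\Psi(G)=\Psi'(\st(G))$, where $\Psi'$ maps term sets to term sets and commutes
with all maps between free constants, as in \cite{IJS08,IS10};
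\item[(3)] every local extension $\T_0\cup\K_1$ by new function symbols, where
$\T_0$ has a local presentation, $\K_1$ is finite, and all variables of $\K_1$
occur below extension functions.
\end{itemize}
\end{cor}
\Proof We verify condition (2) of Theorem~\ref{thm:snp}. In case (1) it is
immediate. In case (2), let $h$ map all free constants to a single one. For flat
$G$ there are only finitely many sets $h(\st(G))$, hence finitely many sets
$h(\Psi(G))=\Psi'(h(\st(G)))$. As $h$ preserves heights, the terms in $\Psi(G)$
have bounded height.

In case (3), let $\K_\theta$ be the presentation of $\T_0$ constructed above.
Every model of $\T_0\cup\K_1$ expands to a model of $\K_\theta\cup\K_1$. For a
goal $G$ in the signature of $\T_0\cup\K_1$ put $G'=\K_1[G]\cup G$. If
$\K_\theta[G']\cup G'$ is satisfiable, then so is $\T_0\cup G'$ by
Lemma~\ref{lem:segment}, and so is $\T_0\cup\K_1\cup G$ by locality. Hence
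$\K_\theta\cup\K_1$ is a presentation. For flat $G$ the terms of $G'$ have bounded
height, which gives condition (2). \QED

\medskip\noindent
Part (3) can be iterated, so a chain of such extensions collapses to one local
theory. It applies in particular to the finite unions of local extensions obtained
in \cite[Sect.~7.3]{Sof08}, whenever the base theory has a local presentation.

\begin{ex}
{\em Let $F$ be a finite algebra and $\T$ the theory of the subalgebras of its
non-empty powers. Take predicates $\chi_e(a,b,x)$ for $e\in F$. Let $\K$ state that
exactly one of them holds for each triple $(a,b,x)$, and that
\[
\bigwedge_i\chi_{e_i}(a,b,x_i)\rightarrow\chi_{f_F(\bar e)}(a,b,f(\bar x)),
\qquad
\chi_e(a,b,a)\wedge\chi_e(a,b,b)\rightarrow a\approx b .
\]
So each pair $a\neq b$ comes with a homomorphism to $F$ which separates it, and
$\K$ is a presentation of $\T$. For a goal $G$ in the signature of $F$, a model of
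$\K[G]\cup G$ embeds the values of $\st(G)$ into a power of $F$, where $G$ then
holds. By Theorem~\ref{thm:snp}, $\T$ has a local presentation, whether or not it
is finitely axiomatizable in its own signature. Boolean algebras, distributive
lattices and vector spaces over a finite field are special cases.}
\end{ex}

\section{Locality up to an enumeration}
\label{sec:enum}

We now allow a few terms beyond those of the goal. Fix signatures
$\Pi_0\subseteq\Pi$ with a single sort $S$, and a $\Pi$-theory $\T$. A flat atom is
a \emph{base atom} if it is an equation between variables or its symbol comes from
$\Pi_0$. For a function symbol $f$ of $\Pi_0$, the expression $R_f(\bar x,y)$ is
always an abbreviation of $f(\bar x)\approx y$.

\subsection{Axiomatizing schemes of clauses}

The three characterizations below rest on one construction, which turns an
infinite family of valid constraints into finitely many clauses.

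\begin{defi}[Scheme]
A \emph{scheme} consists of a number $k$ and a polynomial time algorithm which
maps each word $u\in\{0,1\}^n$, $n\geq1$, to a set $\Phi_u$ of clauses with at most
three literals. Their atoms are
\begin{itemize}
\item propositional variables $X_{\bar\imath}$, where $\bar\imath\in[n]^k$, and
\item flat atoms in variables $x_1,\dots,x_n$ and $z_{\bar\imath}$, where
$\bar\imath\in[n]^k$.
\end{itemize}
The \emph{witnesses} $z_{\bar\imath}$ may occur only in base atoms. The scheme is
\emph{sound} if every model of $\T$ satisfies
$\forall\bar x\,\exists\bar z\,\exists\bar X\bigwedge\Phi_u$ for every $u$.
\end{defi}
Erasing the indices from a clause leaves its \emph{shape}. There are finitely many
shapes. If a shape $\gamma$ has $r$ index positions, we write
$\gamma(i_1,\dots,i_r)$ for the clause obtained by filling them in.

We use the fact that Datalog captures polynomial time on words
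\cite{Pap85,DEGV01}. Represent $u$ as a structure on $[n]$ with predicates
$\Let_0,\Let_1$ for its letters, ${\sf Next}$ for the successor relation, and
${\sf First},{\sf Last}$. Then every polynomial time relation between $u$ and $r$
of its positions is computed by a Datalog program. No negation is needed, since
inequality and the complements of the input predicates are Datalog-definable here.
Fix one program which computes, for every shape $\gamma$, the relation
\[
\Out_\gamma=\{(i_1,\dots,i_r)\mid\gamma(i_1,\dots,i_r)\in\Phi_u\}.
\]
We may assume that each rule has a non-empty body containing all its variables.

We add a sort $L$, a constant $\nil$ of sort $L$, and functions
$\cons_0,\cons_1:S\times L\to L$. If the scheme uses witnesses, we also add
$w:L^{k+1}\to S$. All of these count as extension functions. Every extension
function $f$ gets a predicate $R_f$, and we write $\Nil$ and $\Cons_b$ for
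$R_\nil$ and $R_{\cons_b}$. The set $\K_\Phi$ consists of the following clauses,
for $b,b'\in\{0,1\}$.
\begin{description}
\item[(K1)] For every extension function $f$:
\[
R_f(\bar x,f(\bar x)),\qquad
R_f(\bar x,y)\wedge R_f(\bar x,y')\rightarrow y\approx y'.
\]
\item[(K2)] Injectivity and disjointness of the constructors:
\begin{gather*}
\Cons_b(y,q,p)\wedge\Cons_b(y',q',p)\rightarrow y\approx y'\wedge q\approx q',\\
\Cons_0(y,q,p)\wedge\Cons_1(y',q',p)\rightarrow\bot,\qquad
\Cons_b(y,q,p)\wedge\Nil(p)\rightarrow\bot .
\end{gather*}
\item[(K3)] The rules which read off a word from $\ell$:
\begin{align*}
&\rightarrow\Suf(\ell,\ell),\\
\Suf(\ell,p)\wedge\Cons_b(y,q,p)&\rightarrow\Suf(\ell,q),\\
\Suf(\ell,p)\wedge\Cons_b(y,q,p)\wedge\Suf(\ell,e)\wedge\Nil(e)
  &\rightarrow\Let_b(\ell,p),\\
\Let_b(\ell,p)\wedge\Cons_b(y,q,p)\wedge\Let_{b'}(\ell,q)
  &\rightarrow{\sf Next}(\ell,p,q),\\
\Let_b(\ell,\ell)&\rightarrow{\sf First}(\ell,\ell),\\
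\Let_b(\ell,p)\wedge\Cons_b(y,q,p)\wedge\Nil(q)&\rightarrow{\sf Last}(\ell,p),
\end{align*}
and the rules of the Datalog program, with variables of sort $L$ and with $\ell$
added as a first argument to every predicate.
\item[(K4)] For every shape $\gamma$, the clauses
$\Out_\gamma(\ell,p_1,\dots,p_r)\wedge B\rightarrow\gamma'$. Here $\gamma'$ and $B$
are obtained by filling the index positions of $\gamma$ with $p_1,\dots,p_r$ and
then rewriting each occurrence of an indexed variable:
\begin{itemize}
\item $X_{\bar p}$ becomes $X(\ell,\bar p)$, for a new predicate $X$;
\item $x_p$ becomes a fresh variable $y$, and $B$ receives $\Cons_b(y,q,p)$ with
$q$ fresh (there is one clause for each choice of the bits $b$);
\item $z_{\bar p}$ becomes a fresh variable $y$, and $B$ receives
$R_w(\ell,\bar p,y)$.
\end{itemize}
\end{description}
Making the input an argument of every predicate, as in (K3), is an idea of Givan
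and McAllester \cite{GM02}. Note that $\K_\Phi$ is Horn if the scheme is, and that
extension functions occur only in the clauses $R_f(\bar x,f(\bar x))$.

A \emph{list} with word $u=b_1\dots b_n$ and entries $a_1,\dots,a_n$, where
$n\geq1$, is a term or an element of the form
\[
\cons_{b_1}(a_1,\cons_{b_2}(a_2,\dots\cons_{b_n}(a_n,\nil)\dots)).
\]
Its \emph{suffixes} are $p_1,\dots,p_n$, where $p_i$ is the part starting with
$\cons_{b_i}$. We write $p_{\bar\imath}$ for the tuple of suffixes with indices
$\bar\imath$.

Consider a structure in which each $R_f$ is the graph of $f$ and (K2) holds. There
a list has a unique word, unique entries and distinct suffixes. In the least
relations closed under (K3), the facts with first argument $\ell$ depend on no
facts with another first argument. If $\ell$ is a list, they describe its word on
its suffixes. Otherwise no fact $\Let_b(\ell,p)$ is derived. Consequently:
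\begin{itemize}
\item[$(\dagger)$] In the least relations, $\Out_\gamma(\ell,\bar q)$ holds if and
only if $\ell$ is a list, with word $u$, and $\bar q=p_{\bar\imath}$ for some
$\bar\imath$ with $\gamma(\bar\imath)\in\Phi_u$.
\end{itemize}
Let $\st^w(G)$ consist of $\st(G)$ and all terms $w(\ell,\bar p)$ with arguments in
$\st(G)$. If there are no witnesses, then $\st^w(G)=\st(G)$.

\begin{lem}
\label{lem:force}
Let the term set $\Theta$ contain a list $\lambda$ with word $u$ and entries
$t_1,\dots,t_n$ and, if there are witnesses, all terms
$w(\lambda,p_{\bar\imath})$. Then every model of $\K_\Phi[\Theta]$ satisfies
$\exists\bar z\,\exists\bar X\bigwedge\Phi_u$ under the assignment
$x_i\mapsto t_i$.
\end{lem}
\Proof By (K1), the model satisfies $\Nil(\nil)$ and
$\Cons_{b_i}(t_i,p_{i+1},p_i)$ for all $i$, where $p_{n+1}=\nil$. Let
$\gamma(\bar\imath)\in\Phi_u$. The derivation of
$\Out_\gamma(\lambda,p_{\bar\imath})$ from these facts uses only instances of (K3)
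over subterms of $\lambda$, so this atom holds. The instances of (K1) and (K4) now
show that $\Phi_u$ is satisfied by $z_{\bar\jmath}=w(\lambda,p_{\bar\jmath})$ and
$X_{\bar\jmath}=X(\lambda,p_{\bar\jmath})$. \QED

\medskip\noindent
A goal may make arbitrary assertions about the auxiliary predicates. The next
lemma shows that they cause no contradictions beyond those visible on $\st^w(G)$.

\begin{lem}
\label{lem:extend}
Let $\Phi$ be a sound scheme.
\begin{itemize}
\item[(1)] Every model of $\T$ expands to a model of $\K_\Phi$.
\item[(2)] Let $N$ be a model of $\K_\Phi[\st^w(G)]\cup G$. Let $A$ and $A'$ be the
sets of values of the terms of sort $S$ in $\st(G)$ and $\st^w(G)$, respectively.
Let $M$ be a model of $\T$, and let $h:A'\to M$ preserve the truth values of all
flat $\Pi^r$-atoms on $A$ and of all base atoms on $A'$. Then $M$ expands to a
model of $\K_\Phi\cup G$ in which each free constant $c$ of sort $S$ in $\st(G)$
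denotes $h(c^N)$.
\end{itemize}
\end{lem}
\Proof We prove (2). The map $h$ is injective, and we identify $A'$ with its image.
Call the values of the terms of sort $L$ in $\st(G)$ \emph{old}. The clauses of
$\K_\Phi$ without extension functions hold in $N$ whenever their variables range
over $A'$ and the old elements.

\smallskip\noindent
{\em The sort $L$.} Put $\nil=\nil^N$. Put $\cons_b(a,q)=p$ if $a\in A$, the
elements $q,p$ are old, and $\Cons_b(a,q,p)$ holds in $N$. This is unambiguous by
(K1). All other values of $\cons_0$ and $\cons_1$ are pairwise distinct \emph{new}
elements, and $L$ is the set generated in this way. Every $R_f$ is interpreted as
the graph of $f$. Then (K1) and (K2) hold, and so does the following:
\begin{itemize}
\item[$(*)$] If $\Cons_b(a,q,p)$ holds and $p$ is old, then $a\in A$, $q$ is old,
and the same atom holds in $N$.
\end{itemize}

\noindent
{\em New first arguments.} For new $\ell$ we take the least set of facts with first
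argument $\ell$ which is closed under (K3). If $\ell$ is a list with word $u$ and
entries $\bar a$, soundness gives values of $\bar z$ and $\bar X$ which satisfy
$\Phi_u$ at $\bar a$ in $M$. We use them as $w(\ell,p_{\bar\imath})$ and
$X(\ell,p_{\bar\imath})$. By $(\dagger)$, (K4) holds for every new $\ell$.

\smallskip\noindent
{\em Old first arguments.} For old $\ell$, an atom with first argument $\ell$ and
with predicate $X$, or a predicate defined by (K3), is true if all its arguments
are old and it holds in $N$. Otherwise it is false. On old arguments $w$ is as in
$N$. All remaining values of $w$ and $X$ are arbitrary.

Consider a clause of (K3) or (K4) with $\ell$ old and with true premises. Each
variable other than $\ell$ is of one of three kinds. It may occur in a premise
with a predicate defined by (K3); then its value is old. It may be one of the first
two arguments of a premise $\Cons_b(y,q,p)$ with $p$ of the first kind; then $(*)$
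applies. Or it may be the last argument of a premise $R_w(\ell,\bar p,y)$ with
$\bar p$ of the first kind; then its value is $w^N(\ell,\bar p)\in A'$. Thus the
premises hold in $N$, and hence so does the conclusion. The atoms of the conclusion
have the same truth values in both structures, because witnesses occur only in
base atoms. So (K3) and (K4) hold for old $\ell$.

\smallskip\noindent
{\em The goal.} Interpret the free constants as in $N$. If $f(\bar t)\in\st(G)$,
then $R_f(\bar t,f(\bar t))$ holds in $N$. By induction, every term of $\st(G)$
keeps its value: for $f$ in $\Pi$ by the hypothesis on $h$, and for $\nil$,
$\cons_b$ and $w$ by construction. On these values all predicates agree with those
of $N$. For $\Nil$ and $R_w$ this uses both clauses of (K1). Hence $G$ holds.

\smallskip\noindent
Part (1) is the same construction without old elements, $\nil$ being new. \QED

\subsection{Theories in NP}

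In the rest of this section $\Pi_0$ is empty and no witnesses are used. For a goal
$G$, let $t_1,\dots,t_n$ be any enumeration of the terms of sort $S$ in $\st(G)$,
with a repetition if this is needed to have $n\geq2$. Put
\[
\lambda=\cons_0(t_1,\dots\cons_0(t_n,\nil)\dots),\qquad
G^+=G\cup\{\lambda\approx\lambda\}.
\]
This operation does not depend on the theory, and it at most doubles the number of
terms.

\begin{thm}
\label{thm:np}
For every $\Pi$-theory $\T$ the following are equivalent:
\begin{itemize}
\item[(1)] The ground satisfiability problem for $\T$ is in NP.
\item[(2)] $\T$ has a presentation $\K$ such that, for every goal $G$ in the
signature of $\K$, the set $\K\cup G$ is satisfiable if and only if
$\K[G^+]\cup G$ is.
\item[(3)] $\T$ has a presentation which is $\Psi$-local for some $\Psi$ computable
in polynomial time.
\end{itemize}
\end{thm}
\Proof Clearly (2) implies (3). Also (3) implies (1), since $\K[\Psi(G)]\cup G$ is
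a ground formula of polynomial size.

Assume (1), and let $n\geq2$. A truth assignment to the flat atoms in
$x_1,\dots,x_n$ determines a set of literals. By the Cook--Levin theorem we can
compute in polynomial time a set $\Phi_n$ of clauses with at most three literals,
in these atoms and further propositional variables, with the following property:
the assignment extends to one satisfying $\Phi_n$ if and only if its set of
literals is satisfiable modulo $\T$. For a suitable fixed $k$, there are at most
$n^k$ further variables. Put $\Phi_u=\Phi_{|u|}$ for $|u|\geq2$ and
$\Phi_u=\emptyset$ otherwise. This scheme is sound. Let $\K=\K_\Phi$.

Let $N$ be a model of $\K[G^+]\cup G$. By Lemma~\ref{lem:force}, the flat literals
true of $t_1,\dots,t_n$ in $N$ hold of some tuple in a model $M$ of $\T$. This
gives the map $h$ required in Lemma~\ref{lem:extend}(2), so $\T\cup\K\cup G$ is
satisfiable. This proves the equivalence in (2). Together with
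Lemma~\ref{lem:extend}(1), it also shows that $\K$ is a presentation. \QED

\begin{ex}
{\em Ground satisfiability for linear rational arithmetic and for linear integer
arithmetic is in NP. So each has a presentation for which a single round of
instantiation, over at most $2|\st(G)|$ terms, is complete. The ground solver needs
to know only about equality.}
\end{ex}

\subsection{Horn theories in P}

The next theorem is a converse to the tractability criteria of
\cite{McA93,Bur95,Gan01}. A \emph{Horn goal} is a goal consisting of Horn clauses.

\begin{thm}
\label{thm:horn}
For every set $\T$ of Horn clauses over $\Pi$ the following are equivalent:
\begin{itemize}
\item[(1)] The uniform word problem for $\T$ is in P.
\item[(2)] There are a presentation $\K$ of $\T$ consisting of Horn clauses, and a
map $\Psi$ computable in polynomial time, such that for every Horn goal $G$ in the
signature of $\K$ the set $\K\cup G$ is satisfiable if and only if
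$\K[\Psi(G)]\cup G$ is.
\end{itemize}
\end{thm}
\Proof Satisfiability of ground Horn clauses with equality is decidable in
polynomial time by congruence closure, so (2) implies (1).

Assume (1). Fix an efficient binary coding of the Horn clauses
$\alpha_1\wedge\dots\wedge\alpha_r\rightarrow\beta$ built from flat atoms in
variables $x_1,\dots,x_m$, where $\beta$ may be $\bot$. Pad the codes so that their
length exceeds $r$ and $m$. If $u$ codes such a clause and $\T$ entails it, put
\[
\Phi_u=\{X_1\}\cup\{X_j\wedge\alpha_j\rightarrow X_{j+1}\mid j\in[r]\}
\cup\{X_{r+1}\rightarrow\beta\}.
\]
Otherwise put $\Phi_u=\emptyset$. This is a sound Horn scheme. Let $\K=\K_\Phi$.

Let $G$ be a Horn goal and $t_1,\dots,t_m$ the terms of sort $S$ in $\st(G)$. To
compute $\Psi(G)$, start with $\Theta=\st(G)$ and repeat the following steps.
\begin{enumerate}
\item If $\K[\Theta]\cup G$ is unsatisfiable, return $\Theta$.
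\item Compute the set $\Delta$ of flat atoms $\alpha(x_1,\dots,x_m)$ such that
$\K[\Theta]\cup G$ entails $\alpha(\bar t)$.
\item Search for $\beta$, either $\bot$ or a flat atom in $x_1,\dots,x_m$ outside
$\Delta$, such that $\T$ entails $\bigwedge\Delta\rightarrow\beta$. If there is
none, return $\Theta$.
\item Add to $\Theta$ the subterms of the list whose word codes this clause and
whose entries are $t_1,\dots,t_m,t_1,\dots,t_1$.
\end{enumerate}
By Lemma~\ref{lem:force}, each round enlarges $\Delta$ or produces an
unsatisfiable set. The terms $t_i$ do not change. So there are polynomially many
rounds, each of which adds polynomially many terms.

Suppose that $\K[\Psi(G)]\cup G$ is satisfiable, and let $N$ be its initial model.
The flat atoms true of $\bar t$ in $N$ are exactly those of the final set $\Delta$.
The algorithm stopped in step~3. So $\T\cup\Delta$, with the $x_i$ as constants, is
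satisfiable, and its initial model $M$ satisfies exactly the same flat atoms in
$\bar x$. By Lemma~\ref{lem:extend}(2), $\T\cup\K\cup G$ is satisfiable.

It remains to check that $\K$ is a presentation. One direction is
Lemma~\ref{lem:extend}(1). For the other, let $\K\cup G$ have a model, where $G$ is
any $\Pi$-goal. Choose a true literal from each clause of $G$, and apply the
preceding argument to the resulting Horn goal. \QED

\section{Hierarchical reasoning}
\label{sec:hier}

We now allow an arbitrary base theory $\T_0\subseteq\T$ with signature
$\Pi_0\subseteq\Pi$. No assumption is made on the decidability or the complexity of
$\T_0$. The following definition describes a reduction to the base theory without
mentioning axioms or instances.

\begin{defi}[Hierarchical reasoning]
The extension $\T_0\subseteq\T$ \emph{admits hierarchical reasoning in NP} if there
is a nondeterministic polynomial time algorithm with the following properties. On
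input a $\Pi$-goal $G$, each accepting run outputs a $\Pi_0$-goal $G_0$, possibly
with new constants, and:
\begin{itemize}
\item[(H1)] every model of $\T\cup G$ satisfies some output $G_0$, for some
interpretation of the new constants;
\item[(H2)] for every output $G_0$ and every $\Pi_0$-goal $\Gamma$, if
$\T_0\cup G_0\cup\Gamma$ is satisfiable then so is $\T\cup G\cup\Gamma$.
\end{itemize}
\end{defi}
Condition (H2) says that the reduction stays correct in the presence of further
base constraints. Consider a local extension by finitely many clauses $\K$ in which
all variables occur below extension functions. Then $\K[G\cup\Gamma]=\K[G]$, so the
reduction of \cite[Sect.~8.1]{Sof08} has both properties. We show that, conversely,
every such reduction can be replaced by instantiation.

\begin{thm}
\label{thm:hier}
The following are equivalent:
\begin{itemize}
\item[(1)] $\T_0\subseteq\T$ admits hierarchical reasoning in NP.
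\item[(2)] There are a finite set $\K$ of clauses and a map $\Psi$ computable in
polynomial time such that every model of $\T$ expands to a model of $\K$ and, for
every goal $G$ in the signature of $\K$ and every $\Pi_0$-goal $\Gamma$,
\[
\T_0\cup\K[\Psi(G)]\cup G\cup\Gamma\text{ satisfiable}
\ \Longrightarrow\
\T\cup\K\cup G\cup\Gamma\text{ satisfiable.}
\]
\end{itemize}
In this case $\K$ is a presentation of $\T$ over $\T_0$, and
$\T_0\subseteq\T_0\cup\K$ is $\Psi$-local.
\end{thm}
\Proof The last claim follows from (2) with $\Gamma=\emptyset$.

Assume (2). Given $G$, let $\Theta$ be the set of subterms of $\K[\Psi(G)]\cup G$.
Guess a truth assignment to the atoms over $\Theta$ which satisfies
$\K[\Psi(G)]\cup G\cup\Eq(\Theta)$. Name the terms of sort $S$ in $\Theta$ by
constants $c_t$, where free constants name themselves. Output the guessed
equations, disequations and literals with base predicates, written in these names,
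together with $f(c_{t_1},\dots,c_{t_n})\approx c_{f(\bar t)}$ for all
$f(\bar t)\in\Theta$ with $f$ in $\Pi_0$.

Condition (H1) holds because models of $\T$ expand to models of $\K$. For (H2), take
a model of $\T_0\cup G_0\cup\Gamma$. Interpret the other sorts by classes of terms,
and the symbols outside $\Pi_0$ according to the guess. This is well defined by
$\Eq(\Theta)$. The result is a model of $\T_0\cup\K[\Psi(G)]\cup G\cup\Gamma$, and
(2) applies.

Now assume (1). By flattening the outputs and guessing a literal in each clause, we
may assume that they are sets of base atoms and negated base atoms. This preserves
(H1) and (H2). Let $n\geq2$. A truth assignment $\sigma$ to the non-base flat atoms
in $x_1,\dots,x_n$ determines a goal $G_\sigma$, with the $x_i$ as constants. For a
suitable fixed $k$, we may name the new constants in its outputs by witnesses
$z_{\bar\imath}$ with $\bar\imath\in[n]^k$.

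Consider the statement ``some output on input $G_\sigma$ consists of true
literals''. It is an NP property of $\sigma$ and of the truth values of the base
atoms in $\bar x,\bar z$. The Cook--Levin theorem turns it into clauses $\Phi_u$
for $|u|=n$, after enlarging $k$ if necessary. For $|u|=1$ put $\Phi_u=\emptyset$.
This scheme is sound by (H1). Let $\K=\K_\Phi$ and $\Psi(G)=\st^w(G^+)$. Models of
$\T$ expand to models of $\K$ by Lemma~\ref{lem:extend}(1).

Let $N$ be a model of $\T_0\cup\K[\Psi(G)]\cup G\cup\Gamma$, and let
$t_1,\dots,t_n$ be the entries of the list in $G^+$. Regard the $x_i$ and
$z_{\bar\imath}$ as fresh constants, with $x_i$ denoting the value of $t_i$, and
let $\sigma$ be the assignment true in $N$. By Lemma~\ref{lem:force}, some output
$G_0$ on input $G_\sigma$ holds in $N$ for suitable values of the witnesses.

Let $A\subseteq A'$ be as in Lemma~\ref{lem:extend}, and name the elements of
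$A'\setminus A$ by further fresh constants. Let $\Gamma^*$ consist of
\begin{itemize}
\item the goal $\Gamma$;
\item all base atoms and negated base atoms in the names of elements of $A'$ which
hold in $N$;
\item the equations $t_i\approx x_i$ for those $t_i$ which are free constants.
\end{itemize}
Then $N$ satisfies $\T_0\cup G_0\cup\Gamma^*$. By (H2), there is a model $M$ of
$\T\cup G_\sigma\cup\Gamma^*$. The names define a map $h:A'\to M$ as required in
Lemma~\ref{lem:extend}(2). So $M$ expands to a model of $\K\cup G$ in which the free
constants of sort $S$ keep their values. In particular $\Gamma$ still holds. \QED

\section{Theories without local presentations}
\label{sec:lower}

The list in Theorem~\ref{thm:np} imposes an order on the terms of the goal. We show
that no small symmetric set of terms can take its place, and that an arithmetic
base theory does not help.

\subsection{A tractable Horn theory}

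For $n\geq1$ let $I=[2n+1]$, and let $v_1,\dots,v_m$ enumerate the subsets of $I$
of size $n+1$ in lexicographic order. The number $m=m_n$ increases strictly with
$n$. Put $V_i=\{j\in[m]\mid i\in v_j\}$, and $V_J=\bigcup_{i\in J}V_i$ for
$J\subseteq I$. This is a variant of a hypergraph which Grohe and Marx \cite{GM14}
used to separate fractional from integral edge covers. It has two properties:
\begin{itemize}
\item[(V1)] Every $j\in[m]$ lies in exactly $n+1$ of the sets $V_i$. Any two
elements of $[m]$ lie in a common $V_i$.
\item[(V2)] If $|J|\leq n$ and $i\notin J$, then $V_i\not\subseteq V_J$.
\end{itemize}
For (V2), note that $I\setminus J$ has a subset of size $n+1$ containing $i$.

We use predicates $\Start$, ${\sf End}$, $\Succ$ and $\Val$. The atom $\Val(x,p,y)$
says that the record $x$ has the value $y$ in column $p$. Let $G_n$ be the
following set of atoms, in constants $p_j,y_j$ for $j\in[m]$ and $x_i$ for
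$i\in I$:
\[
\Start(p_1),\quad \Succ(p_j,p_{j+1})\ \ (j<m),\quad {\sf End}(p_m),\quad
\Val(x_i,p_j,y_j)\ \ (j\in V_i).
\]
The Horn theory $\T_\star$ consists of the clauses $\bigwedge G_n\rightarrow\bot$
for all $n$, with the constants read as variables, together with
\begin{gather*}
\Start(x)\wedge\Start(y)\rightarrow x\approx y,\qquad
\Succ(x,y)\wedge\Start(y)\rightarrow\bot,\\
\Succ(x,y)\wedge\Succ(x,z)\rightarrow y\approx z,\qquad
\Succ(x,z)\wedge\Succ(y,z)\rightarrow x\approx y,\\
\Val(x,p,y)\wedge\Val(x,p,z)\rightarrow y\approx z .
\end{gather*}

\begin{lem}
\label{lem:ptime}
The uniform word problem for $\T_\star$ is in P.
\end{lem}
\Proof Given a Horn clause, identify the variables in its premises as far as the
four axioms with an equation as conclusion require. This gives a finite structure
$A$. If $A$ violates an axiom with conclusion $\bot$, the clause is entailed.
Otherwise $A$ is the initial model of the premises, and the clause is entailed if
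and only if its conclusion holds in $A$.

So we may assume that $A$ satisfies the five displayed axioms, and we have to test
whether it realizes some $G_n$. There is at most one maximal $\Succ$-path
$p_1,p_2,\dots$ from a $\Start$ element, and it has no repetitions. So only the $n$
with $m_n\leq|A|$ matter, and the $p_j$ are determined. For each such $n$ we use the
algorithm of \cite{GM14}.

Let $Y_j$ be the set of $(y_1,\dots,y_j)\in A^j$ such that for every $i\in I$ some
$x\in A$ satisfies $\Val(x,p_l,y_l)$ for all $l\in V_i\cap[j]$. We have to decide
whether ${\sf End}(p_m)$ holds and $Y_m\neq\emptyset$. The set $Y_j$ can be computed
from $Y_{j-1}\times A$, so it suffices to bound its size. Since $\Val$ is
functional, the projection of $Y_j$ to $V_i\cap[j]$ has at most $|A|$ elements.
Shearer's lemma \cite{CFGS86} states that if every coordinate lies in at least $q$
members of a family of coordinate sets, then $|Y|^q$ is at most the product of the
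sizes of the corresponding projections of $Y$. By (V1) we get
$|Y_j|^{n+1}\leq|A|^{2n+1}$, so $|Y_j|\leq|A|^2$. \QED

\subsection{A lower bound for all presentations}

We need the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR77}, in the form given in
\cite[Theorem~1.2]{EHN21}. Let $\D$ be a class of finite relational structures
closed under isomorphisms, substructures and free amalgams. Let $A,B\in\D$ be
equipped with linear orders, and let $r\geq1$. Then there is a linearly ordered
$C\in\D$ with the following property. For every $r$-colouring of the ordered
embeddings $A\to C$, there is an ordered embedding $g:B\to C$ such that $g\circ e$
has the same colour for all ordered embeddings $e:A\to B$. By iteration, the same
holds simultaneously for finitely many structures $A$.

Using this theorem to make auxiliary relations uniform follows Bodirsky and Pinsker
\cite{BP11}. We combine it with a parity construction in the style of
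\cite{CFI92}, which lets us treat arithmetic terms by averaging.

\begin{thm}
\label{thm:lower}
Let $\T_0$ be the empty theory, the theory of $(\mathbb Q,0,1,+,<)$, or the theory
of $(\mathbb Z,0,1,+,<)$. Let $\K$ be any presentation of $\T_\star$ over $\T_0$.
There is a number $\kappa$ such that, for all $n\geq\kappa$ and all term sets
$\Theta$, if $\T_0\cup\K[\Theta]\cup G_n$ is unsatisfiable then some term of
$\Theta$ contains more than $n/\kappa$ distinct constants of $G_n$.
\end{thm}
\Proof Suppose that each term of $\Theta$ contains at most $s\geq1$ constants of
$G_n$. We count any other free constants as part of the signature. Let $\Theta'$ be
the set of subterms of $\K[\Theta]\cup G_n$. There is a number $\kappa_1\geq1$,
depending only on $\K$ and its signature, such that every atom over $\Theta'$ and
every clause of $\K[\Theta]\cup\Eq(\Theta')\cup G_n$ contains at most $\kappa_1s$
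constants of $G_n$. Put $\kappa=2\kappa_1$. We assume $s\leq n/\kappa$ and construct
a model of $\T_0\cup\K[\Theta]\cup G_n$.

For $J\subseteq I$ put
\[
C_J=\{p_1,\dots,p_m\}\cup\{x_i\mid i\in J\}\cup\{y_j\mid j\in V_J\}.
\]
An expression is \emph{$J$-supported} if the constants of $G_n$ occurring in it lie
in $C_J$. Every constant lies in some $C_{\{i\}}$. Hence every term of $\Theta'$,
and each of the atoms and clauses above, is $J$-supported for some $J$ with
$1\leq|J|\leq n/2$.

\smallskip\noindent
{\em A class of models of $\T_\star$.} Consider structures with relations $Q_i$,
$i\in I$, whose tuples are indexed by $V_i$. Let $H$ be the structure on $[m]$, with
its natural order, in which $Q_i$ contains only the tuple $(j)_{j\in V_i}$. Let $\D$
be the class of finite structures which admit no homomorphism from $H$ (orders are
ignored here). By (V1), a homomorphic image of $H$ in a free amalgam lies in one of
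the two factors. So the Ne\v{s}et\v{r}il--R\"odl theorem applies to $\D$.

For $D\in\D$ we define a structure $\hat D$. Its elements are $p_1,\dots,p_m$, the
elements of $D$, and a record $r(i,\bar a)$ for each $i\in I$ and $\bar a\in Q_i^D$.
Its true atoms are the $\Start$, $\Succ$ and ${\sf End}$ atoms of $G_n$, and
$\Val(r(i,\bar a),p_j,a_j)$ for $j\in V_i$.

We claim that $\hat D$ is a model of $\T_\star$. The five displayed axioms clearly
hold. For $n'\neq n$, the set $G_{n'}$ is not realized because $m_{n'}\neq m_n$. In
a realization of $G_n$, the element $x_i$ would be a record $r(i',\bar a)$ with
$V_i\subseteq V_{i'}$, so $i'=i$ by (V2). Then $j\mapsto y_j$ would be a
homomorphism $H\to D$, which is impossible.

Let $H_J$ be the substructure of $H$ on $V_J$. If $|J|\leq n$, then by (V2) only the
relations $Q_i$ with $i\in J$ are non-empty in $H_J$. An embedding $e:H_J\to D$
induces a map $\hat e:C_J\to\hat D$ by
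\[
p_j\mapsto p_j,\qquad y_j\mapsto e(j),\qquad
x_i\mapsto r\bigl(i,(e(j))_{j\in V_i}\bigr).
\]
It sends the $J$-supported atoms of $G_n$ to true atoms.

\smallskip\noindent
{\em A parity structure.} Let $F$ have as elements the pairs $(j,a)$ with $j\in[m]$,
$a\in\mathbb F_2^{\,v_j}$ and $\sum_{i\in v_j}a(i)=0$. Order them so that $j$ is
non-decreasing. Put $\delta_1=1$ and $\delta_i=0$ for $i>1$. The relation $Q_i^F$
consists of the tuples $((j,a_j))_{j\in V_i}$ which satisfy
\begin{equation}
\label{eq:parity}
\sum_{j\in V_i}a_j(i)=\delta_i .
\end{equation}
A homomorphism $H\to F$ would have the form $j\mapsto(j,a_j)$. Adding the equations
(\ref{eq:parity}) for all $i\in I$ would then give $0=1$. So $F\in\D$.

For $|J|\leq n$, let $E_J$ be the set of maps $j\mapsto(j,a_j)$ from $V_J$ to $F$
which satisfy (\ref{eq:parity}) for all $i\in J$. By (V2), they are ordered
embeddings $H_J\to F$. Let $i\notin J$ and $|J|<n$. By (V2) there is some
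$j\in V_i\setminus V_J$, and $a_j(i)$ can be chosen freely because $|v_j|\geq2$. So
every member of $E_J$ extends to a member of $E_{J\cup\{i\}}$. Starting from
$J=\emptyset$, we see that each $E_J$ is a non-empty affine space over
$\mathbb F_2$. Restriction is an affine map, so we obtain:
\begin{itemize}
\item[$(\ddagger)$] For $J\subseteq J'$ with $|J'|\leq n$, the restriction map
$E_{J'}\to E_J$ is onto, and all its fibres have the same size.
\end{itemize}
Let $2^\rho$ be the largest of the numbers $|E_J|$, all of which are powers of $2$.

\smallskip\noindent
{\em The colouring.} Let $D\in\D$ be ordered. Since $\K$ is a presentation, there is
a model $N$ of $\T_0\cup\K\cup\diag(\hat D)$. For $1\leq|J|\leq n$ we colour each
ordered embedding $e:H_J\to D$ by the following data:
\begin{itemize}
\item the truth values in $N$ of $\hat e(\alpha)$, for all $J$-supported atoms
$\alpha$ over $\Theta'$;
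\item in the integer case, also the residues modulo $2^\rho$ of the values of
$\hat e(t)$, for all $J$-supported terms $t\in\Theta'$ of the arithmetic sort.
\end{itemize}
These residues exist in every model of the theory of $\mathbb Z$. The number of
colours is bounded independently of $D$ and $N$. So we can choose $D$, then $N$,
and then an ordered embedding $g:F\to D$ such that for each $J$ the colour of
$g\circ e$ is the same for all $e\in E_J$. We write $\tilde e$ for the map
$C_J\to\hat D$ induced by $g\circ e$.

\smallskip\noindent
{\em The model.} For a $J$-supported atom $\alpha$ over $\Theta'$, let
$\tau(\alpha)$ be the common truth value of the atoms $\tilde e(\alpha)$,
$e\in E_J$. For a $J$-supported term $t\in\Theta'$ of the arithmetic sort put
\[
\mu(t)=\frac1{|E_J|}\sum_{e\in E_J}\tilde e(t)^N .
\]
This is a well defined element of $N$. In the integer case the summands are
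congruent modulo $2^\rho$, so their sum is divisible by $|E_J|$. By $(\ddagger)$,
neither $\tau(\alpha)$ nor $\mu(t)$ changes when $J$ is enlarged within size $n$.
Any two supports of size at most $n/2$ can be compared through their union. So we
obtain maps $\tau$ and $\mu$ which do not depend on the choice of such a support.

Every clause of $\K[\Theta]\cup\Eq(\Theta')\cup G_n$ has such a support $J$. Its
image under $\tilde e$, for $e\in E_J$, is an instance of $\K$, an instance of an
equality axiom, or a true atom of $\hat D$. So the image holds in $N$, and $\tau$
satisfies the clause. If $\T_0$ is empty, Lemma~\ref{lem:eq} completes the proof.

Otherwise, note that $\mu(0)=0$, $\mu(1)=1$ and $\mu(t+t')=\mu(t)+\mu(t')$ whenever
these terms are in $\Theta'$. For arithmetic terms $t,t'\in\Theta'$, exactly one of
$t<t'$, $t\approx t'$, $t'<t$ is true under $\tau$. The same relation holds between
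$\tilde e(t)$ and $\tilde e(t')$ for all $e$, and hence between $\mu(t)$ and
$\mu(t')$.

Now take the arithmetic sort of $N$, with its base operations, and let each
arithmetic term $t\in\Theta'$ denote $\mu(t)$. Let terms of the other sorts denote
their classes under the equations true in $\tau$. Two terms of $\Theta'$ then denote
the same element exactly when $\tau$ makes them equal. As $\tau$ satisfies
$\Eq(\Theta')$, the symbols outside $\Pi_0$ can be interpreted in accordance with
these denotations and with $\tau$. The result is a model of
$\T_0\cup\K[\Theta]\cup G_n$. \QED

\medskip\noindent
Call $\Psi$ \emph{symmetric} if $\Psi(G)$ depends only on $\st(G)$ and $\Psi$
commutes with permutations of the free constants. This includes $\st$, the maps
$\Theta_d$, and the operators of Corollary~\ref{cor:collapse}(2).

\begin{cor}
\label{cor:lower}
Let $\T_0$ be as in Theorem~\ref{thm:lower}.
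\begin{itemize}
\item[(1)] $\T_\star$ has no local presentation over $\T_0$.
\item[(2)] If a presentation of $\T_\star$ over $\T_0$ is $\Psi$-local for a
symmetric $\Psi$, then $|\Psi(G_n)|\geq\nu^{\Omega(\log\nu)}$, where $\nu$ is the
number of constants of $G_n$.
\item[(3)] Both statements also hold for a finite two-sorted Horn theory whose
uniform word problem is in P.
\end{itemize}
\end{cor}
\Proof The goal $G_n$ is unsatisfiable modulo $\T_\star$. Each term of $\st(G_n)$
contains at most one constant of $G_n$, which gives (1).

For (2), the set $\st(G_n)$, and hence $\Psi(G_n)$, is invariant under all
permutations of the $\nu$ constants. A term with at least $s$ distinct constants has
at least $\nu(\nu-1)\cdots(\nu-s+1)$ images. We have $\nu=2m_n+2n+1\leq4^{n+2}$, so
Theorem~\ref{thm:lower} applies with $s=\lceil n/\kappa\rceil=\Omega(\log\nu)$.

For (3), take the Horn presentation of $\T_\star$ given by Lemma~\ref{lem:ptime} and
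Theorem~\ref{thm:horn}. Its uniform word problem is in P by part (2) of that
theorem, and each of its presentations is a presentation of $\T_\star$. \QED

\section{Conclusions}
\label{sec:concl}

When auxiliary symbols are allowed, local theories express exactly the classes in
SNP, and instantiation up to any fixed depth adds nothing. One list of the terms of
the goal gives all of NP. For Horn theories, instances computable in polynomial time
give all of P, and over a base theory they give all of hierarchical reasoning in NP.
The step from the first level to the others requires breaking the symmetry between
constants. Our presentations simulate computations and may have many variables per
clause, so they settle what is possible in principle and are not intended as
efficient encodings.

Three questions remain open. First, the local presentations of
Theorem~\ref{thm:snp} use a linear order and are not Horn; we do not know which
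theories have a local Horn presentation. Second, we do not know whether linear
rational or integer arithmetic has a local presentation, without the additional
list. By Theorem~\ref{thm:snp} this is a question about definability in SNP. Third,
the averaging argument in Theorem~\ref{thm:lower} uses linearity, and it would be
interesting to know whether the lower bound also holds over real closed fields.

\end{document}
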